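# Classification of scaling limits of directed polymers via collision measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study directed polymers whose reference processes converge, together with their heat kernels, to a symmetric diffusion. The environment is Gaussian and white in time, with nonnegative spatial correlations of vanishing range. Its strength may depend on the site and on the scale in an arbitrary way. We prove that, at all but countably many temperatures, every subsequential limit is a *continuum polymer*: a Gaussian multiplicative chaos over a killed version of the diffusion, whose covariance is a collision measure. No moment bound or Kato-type condition is assumed. An exception is possible only at a temperature where the limiting mean mass jumps, and the critical two-dimensional stochastic heat flow shows that exceptions occur.

The proof rests on a closure theorem for Gaussian multiplicative chaos that holds for arbitrary sequences of Gaussian fields. As applications, we obtain scaling limits of polymers on critical random graphs, and show that atoms of the weighting measure on the line become absorbing walls.

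## 1 Introduction

In an environment that is white in time, the covariance of the energies of two paths counts their collisions. Noda [17] constructed collision measures for a large class of Markov processes and proved their convergence under a uniform Kato-type condition. He also raised the question of how inhomogeneities that a single walk does not see can persist in scaling limits of multi-particle systems.

Directed polymers are a basic instance of this question, since their moments are exponential moments of collision measures (cf. [16]). Their scaling limits can be of very different kinds.

1. In dimension one, a suitably weak environment produces the continuum directed polymer, and with it the stochastic heat and KPZ equations [1, 6].
2. In dimension two, a finely tuned environment produces the critical stochastic heat flow [7, 24]. This limit is random although planar Brownian motions do not collide.
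3. A weaker environment in dimension two produces a deterministic limit.

Such theorems are proved for specified environments, by moment estimates. Here we ask which limits can occur when nothing is assumed about the strength of the environment. Our contributions are the following.

1. We show that, outside a countable set of temperatures, every limit is described by three deterministic objects: an absorbing set, a killing measure, and the weighting measure of a collision measure.
2. We show that, with the same exception, the class of subcritical Gaussian multiplicative chaoses is closed under convergence in law, up to an extension of the underlying space. We also identify the kernel of the limit.

### 1.1 An overview of the framework

**Processes.** Let $S_n$ and $S$ be closed subsets of a boundedly compact metric space with metric $d$. They carry Radon measures $m_n$ and $m$ of full support. Let $X_n$ be a conservative $m_n$-symmetric Hunt process on $S_n$. Let $X$ be a conservative $m$-symmetric diffusion on $S$ associated with a regular Dirichlet form. We suppose that these processes have jointly continuous heat kernels $p_n$ and $p$, and that their laws $P_n^x$ and $P^x$ are weakly continuous in $x$. The following is the mode of convergence used in [17].

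**Assumption 1.1.** We have $S_n\to S$ in the Fell topology and $m_n\to m$ vaguely. If $x_n,y_n\in S_n$ converge to $x,y$ and $t_n\to t>0$, then $p_n(t_n,x_n,y_n)\to p(t,x,y)$, and $P_n^{x_n}\to P^x$ weakly in the $J_1$-Skorohod topology.

Fix a bounded continuous function $w>0$ such that $wm_n\to wm$ weakly as finite measures. Let $\pi_n$ and $\pi$ be their normalizations. We write $P_n$ for the law of $X_n$ started from $\pi_n$, and $P^\pi$ for the law of $X$ started from $\pi$.

**Polymer measures.** For each $n$, let $\varphi_n\colon S_n\to\ell^2$ be a bounded Borel map, and set $c_n(x,y)=\langle\varphi_n(x),\varphi_n(y)\rangle$. No bound uniform in $n$ is imposed.

**Assumption 1.2.** We have $c_n\ge0$, and there are $\varepsilon_n\to0$ such that $c_n(x,y)=0$ whenever $d(x,y)>\varepsilon_n$.

Given a cylindrical Brownian motion $(W_t)$ on $\ell^2$, the energy of a path and its covariance are
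$$H_n(\omega)=\int_0^1\langle\varphi_n(\omega_t),dW_t\rangle,\qquad K_n(\omega,\omega')=\int_0^1c_n(\omega_t,\omega'_t)\,dt .$$
The *polymer measure* at inverse temperature $\sqrt s$ is the random measure on $D([0,1],S_n)$ given by
$$M_n^s(d\omega)=\exp\Big(\sqrt s\,H_n(\omega)-\frac s2K_n(\omega,\omega)\Big)P_n(d\omega). \tag{1.1}$$
The main example is a discrete space $S_n$ with
$$c_n(x,y)=\mathbf 1_{\{x=y\}}\,\mu_n(\{x\})/m_n(\{x\})^2 . \tag{1.2}$$
In this case $K_n$ is the mass up to time $1$ of the collision measure of [17] with weighting measure $\mu_n$.

**Limit objects.** We use the following form of the definition of Kahane [13] and Shamov [22].

**Definition 1.3 (Chaos).** Let $Q$ be a finite measure and $C$ a measurable kernel. Suppose that there are functions $Y_i$, and sets $D_j$ increasing to a set of full measure, such that $Y_i\in L^2(D_j)$ and $\sum_iY_i\otimes Y_i=C$ in $L^2(D_j\times D_j)$ for every $j$. With independent standard normal variables $\xi_i$, set
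$$M_N=\exp\Big(\sum_{i\le N}\big(Y_i\xi_i-\tfrac12Y_i^2\big)\Big)\,Q. \tag{1.3}$$
If the total masses $M_N(1)$ are uniformly integrable, we call the limit of this martingale the *chaos over $Q$ with kernel $C$*.

The law of a chaos depends only on $Q$ and $C$; see Section 2.2.

We call a $\sigma$-finite measure $k$ *admissible* for a symmetric diffusion if it charges no set of zero capacity. It is then a countable sum of finite smooth measures. We write $A^k$ for the sum of the corresponding positive continuous additive functionals (PCAFs).

Let $\nu$ be a measure on $S$ whose image $\nu^{\rm diag}$ on the diagonal is admissible for the pair $(X,X')$ of independent copies of $X$. We write $\Pi^\nu(X,X')=A_1^{\nu^{\rm diag}}$. This is the mass up to time $1$ of the collision measure with weighting measure $\nu$.

**Definition 1.4 (Continuum polymer).** Let $U\subseteq S$ be a Borel set, let $k$ be admissible for $X$, and let $\nu$ be as above. The *continuum polymer with characteristics $(U,k,\nu)$* is the chaos with kernel $\Pi^\nu$ over the measure
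$$\mathbf 1_{\{X_t\in U\text{ for all }t\le1\}}\,e^{-A_1^k}\,dP^\pi,$$
whenever this chaos exists.

Formally, this is the Feynman–Kac measure of the stochastic heat equation
$$\partial_tu=\mathcal Lu-ku+u\,\dot W_\nu\quad\text{on }U,\qquad u=0\quad\text{off }U,$$
where $\mathcal L$ generates $X$ and $\dot W_\nu$ is white noise of intensity $dt\,\nu(dx)$. For Brownian motion with characteristics $(\mathbb R,0,\mathrm{Leb})$, it is the usual continuum directed polymer [21].

### 1.2 Main results

Finite measures are given the weak topology.

**Theorem 1.5.** *Suppose that Assumptions 1.1 and 1.2 hold.*

*(i) Every subsequence has a further subsequence along which, for every $s>0$, $M_n^s$ converges in law to a random measure $M^s$.*

*(ii) Along any such subsequence, the function $\Theta(s)=\mathbb E[M^s(1)]$ is non-increasing. If $\Theta$ is continuous at $s$, then $M^s$ has the law of a continuum polymer with deterministic characteristics $(U_s,k_s,\nu_s)$.*

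Thus, away from the countably many jumps of $\Theta$, microscopic inhomogeneities persist only through $U_s$, $k_s$ and $\nu_s$. The examples in Section 6 show that absorption and killing both occur. They also show that $\nu_s$ need not be the limit of $s\mu_n$, and that the continuity hypothesis cannot be removed.

The second theorem uses no Markov structure.

**Theorem 1.6.** *Let $(P_n)$ be a tight sequence of probability measures on a Polish space $\Xi$. For each $n$, let $h_n\colon\Xi\to\ell^2$ be a bounded Borel map, and let $H_n$ be the Gaussian field with covariance $K_n(\omega,\omega')=\langle h_n(\omega),h_n(\omega')\rangle$. Define $M_n^s$ by (1.1).*

*Then assertion (i) of Theorem 1.5 holds, and $\Theta$ is non-increasing. At each continuity point of $\Theta$, the limit $M^s$ has the law of the projection to $\Xi$ of a chaos on $\Xi\times\mathbb R^{\mathbb N}$.*

Theorem 4.1 identifies the kernel of this chaos. It is the logarithm of a conditional expectation of $e^{sK}$, where $K$ is the limit of $K_n$. In general it is not linear in $s$.

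**Sketch of the proofs.** We work in an ultraproduct, so that all microscopic information about a path is retained. There are four steps.

1. Reverse hypercontractivity assigns to each path a threshold $s^*$. The path contributes nothing when $s>s^*$, and contributes in a uniformly integrable way when $s<s^*$. The atoms of the law of $s^*$ are the jumps of $\Theta$.
2. Below the threshold, the polymer is approximated by polynomials of bounded degree in the noise. In the limit these are functions of a new Gaussian family. We show that tilting by a path *translates* this family, which makes the limit a chaos.
3. Convexity of entropy in the noise strengths shows that survival is local in time. Hence the surviving paths form a killed diffusion.
4. The new kernel is additive in time. A compactness argument shows that it has no jumps, so it is a function of the two limiting paths. The Revuz correspondence then identifies it with a collision measure.

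**Remark 1.7.** The theorems concern Gaussian environments, and the polymers start from a spread-out initial law. We make no assertion at the jumps of $\Theta$.

### 1.3 Background and applications

**Background.** The closest result to Theorem 1.6 is Shamov's approximation theorem [22, Theorem 25]. It assumes uniform integrability, convergence of the fields on a fixed space, and convergence in measure of their kernels to that of the limiting field. Theorem 1.6 assumes none of these. The description of continuum polymers as chaoses on path space is due to Clark [8] on hierarchical lattices and to Quastel, Ramírez and Virág [21] in Euclidean space. Existing universality theorems, such as [6, 10, 24], establish convergence to a prescribed limit under moment or chaos-expansion hypotheses. We are not aware of an earlier classification of the possible limits.

Several of our tools come from elsewhere.

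- The Gaussian family in step 2 appears in the work of Herry, Malicet and Poly [12]. We use it in the form of Assaad's primitive elements [2].
- The relation between the noise operator and low-degree approximation goes back to [4]. Nagda and Wein [15] exploit it in Gaussian testing problems, at the price of a small loss of signal strength.
- The minimax step in Section 3 is a version of the Maurey–Nikishin factorization used in [22].
- The convexity in step 3 is the concavity of mutual information proved in [19].
- For Brownian motion, the description of general killing by measures is classical [3, 23].

**Spaces without collisions.** The following is immediate from Theorem 1.5. It applies to Brownian motion in every dimension $d\ge2$, however inhomogeneous the environment is.

**Corollary 1.8.** *If two independent copies of $X$ almost surely never meet, then $M^s$ is deterministic at every continuity point of $\Theta$.*

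**Resistance metric spaces.** On low-dimensional graphs with a homogeneous environment, there are no exceptional temperatures.

**Corollary 1.9.** *Let $V_n$ be finite electrical networks with resistance metrics $R_n$ and counting measures $\#$. Suppose that $(V_n,a_n^{-1}R_n,b_n^{-1}\#)$ converges in the Gromov–Hausdorff–Prohorov topology to a compact space $(F,R,m)$. Suppose also that $m$ has full support and that the associated process is a diffusion.*

*Run the variable-speed random walk on $V_n$ for time $a_nb_n$ from a uniform vertex, in independent standard Brownian environments at the vertices, at inverse temperature $\sqrt{s/a_n}$. Then, for every $s>0$, the rescaled polymer measures converge in law to the continuum polymer with characteristics $(F,0,sm)$.*

By the Skorohod representation theorem, this applies to random networks, such as those listed in [17, Section 9.3]. The inverse temperature is of order $n^{-1/4}$ on critical Galton–Watson trees with $n$ vertices and finite offspring variance. It is of order $n^{-1/6}$ on the largest component of the critical Erdős–Rényi graph.

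### 1.4 Organization of the paper and notational conventions

Section 2 collects preliminaries. Section 3 constructs the threshold, and Section 4 proves Theorem 1.6. Section 5 proves Theorem 1.5. Section 6 contains applications and examples. A representation of multiplicative functionals is proved in Appendix A.

We write $\mathbb P$ and $\mathbb E$ for probability and expectation over the Gaussian noise. We set $M(g)=\int g\,dM$ and $B^2=B\times B$. Relations between measurable sets hold up to null sets.

## 2 Preliminaries

This section fixes the abstract setting and recalls the results that we use.

### 2.1 Gaussian fields

Let $(\Omega_n,P_n)$ be probability spaces, and let $h_n\colon\Omega_n\to\ell^2$ be bounded measurable maps. Let $W$ be a sequence of independent standard normal variables. Set $H_n=\langle W,h_n\rangle$ and $K_n(\omega,\omega')=\langle h_n(\omega),h_n(\omega')\rangle$, and define $M_n^s$ by (1.1).

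Let $T_\rho F(x)=\mathbb EF(\rho x+\sqrt{1-\rho^2}\,W)$ be the Ornstein–Uhlenbeck operator. The Cameron–Martin formula and a direct computation give
$$\mathbb E[M_n^s(g)F(W)]=\int g\;\mathbb EF(W+\sqrt s\,h_n)\,dP_n,\qquad T_\rho M_n^s(g)=M_n^{\rho^2s}(g). \tag{2.1}$$

We write $I_k(f)$ for the multiple Wiener integral of a tensor $f$ of order $k$, and $f\otimes_jg$ for the contraction over $j$ indices. We use the product formula, the equivalence of the $L^q$ norms of polynomials of bounded degree, and the translation formula
$$I_k(f)(W+v)=\sum_{j=0}^k\binom kjI_{k-j}(f\otimes_jv^{\otimes j})(W), \tag{2.2}$$
valid for symmetric $f$. We also need the following two results.

**(G1) Reverse hypercontractivity [5].** If $\phi\ge0$, $u<0<r<1$ and $\rho^2\le(1-r)/(1-u)$, then $\|T_\rho\phi\|_u\ge\|\phi\|_r$.

**(G2) Fourth moment theorem [18, 20].** Consider finitely many sequences $I_{k_i}(f_n^i)$, with symmetric $f_n^i$, whose covariances converge. If $\|f_n^i\otimes_jf_n^i\|\to0$ for $0<j<k_i$, then they converge jointly to a centered Gaussian vector.

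**Lemma 2.1.** *Suppose that $(P_n)$ is tight on a Polish space. Then every subsequence has a further subsequence along which $M_n^s$ converges in law for every $s>0$.*

*Proof.* The laws of $M_n^s$ are tight, because $\mathbb EM_n^s=P_n$. Choose countably many bounded continuous functions $f\ge0$ whose Laplace functionals determine the law of a random finite measure. By (2.1) and Jensen's inequality, $s\mapsto\mathbb E e^{-M_n^s(f)}$ is non-decreasing. Helly's theorem gives a subsequence along which all these functions converge at every $s$. ∎

### 2.2 Two properties of chaoses

In Definition 1.3, the map $Y(f)=\sum_if_iY_i$ is bounded from $\ell^2$ to $L^2(D_j)$, and $YY^*$ has kernel $C$. Set $\xi(f)=\sum_i f_i\xi_i$. Passing to the limit in the Cameron–Martin formula gives, for bounded continuous $\Phi$,
$$\mathbb E\big[M(g)\,\Phi\big((\xi(f^l))_{l\le r}\big)\big]=\int g\;\mathbb E\,\Phi\big((\xi(f^l)+Y(f^l))_{l\le r}\big)\,dQ. \tag{2.3}$$
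This identity determines $M(g)$, and shows that it depends only on the restriction of $\xi$ to $(\ker Y)^\perp$. If $Y'$ is another expansion of $C$, then $Y^*g\mapsto Y'^*g$ extends to an isometry from $(\ker Y)^\perp$ onto $(\ker Y')^\perp$. Hence the two chaoses have the same law (cf. [22]).

**Lemma 2.2.** *Let $M$ be a chaos over $Q$ with kernel $c(X(\omega),X(\omega'))$, where $X$ is a measurable map. Then the image of $M$ under $X$ is the chaos over $Q\circ X^{-1}$ with kernel $c$.*

*Proof.* On $L^2(D_j)$ we have $Y_i\otimes Y_i\le C$ as operators. So $Y_i$ lies in the closure of the range of $C$, and is therefore a function of $X$. The sets $\{Q(D_j\mid X)\ge1/j\}$ serve as the exhausting sets in Definition 1.3. ∎

### 2.3 Ultraproducts

Fix a free ultrafilter on $\mathbb N$. In Sections 3–5, limits in $n$ are taken along this ultrafilter. Boundedness and uniform integrability (UI) of sequences are understood in the same way.

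Let $(\Omega,\mathcal A,P)$ be the ultraproduct, or Loeb space, of $(\Omega_n,P_n)$. We write $E$ for its expectation. The following facts are standard [14].

**(U1)** A sequence of measurable functions $f_n$ defines a measurable function $f=\lim f_n$. Every bounded measurable function arises in this way from uniformly bounded $f_n$, and every measurable set $B$ arises from sets $B_n$. Joint laws of limits are the limits of the joint laws, also for tight sequences in a Polish space. If $f_n\ge0$ have bounded integrals, then $Ef\le\lim\int f_n\,dP_n$, with equality exactly when $(f_n)$ is UI.

**(U2)** If $\rho_n$ are UI probability densities with limit $\rho$, then the ultraproduct of $\rho_nP_n$ is $\rho P$.

**(U3)** The ultraproduct of product measures extends the product of their ultraproducts.

Let $P^{(2)}$ be the ultraproduct of $P_n\otimes P_n$. Its $\sigma$-algebra is in general larger than $\mathcal A\otimes\mathcal A$. We write
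$$\bar E=E^{(2)}[\,\cdot\mid\mathcal A\otimes\mathcal A\,].$$
This operator is determined by testing against products $a(\omega)b(\omega')$, which has two consequences.

**(U4)** For uniformly bounded $F_n$ with limit $F$, we have $\bar EF=0$ if and only if
$$\sup_{|a|,|b|\le1}\Big|\iint F_n(\omega,\omega')a(\omega)b(\omega')\,dP_n\,dP_n\Big|\to0 .$$

**(U5)** If $F_n$ depends only on $(\vartheta_n\omega,\vartheta_n\omega')$ for some maps $\vartheta_n$, then $\bar EF$ may be computed in the ultraproduct of the image spaces. It is unaffected by a change of measure as in (U2).

For (U4), test against near-maximizers $a_n,b_n$. For (U5), replace $a_n$ and $b_n$ by their conditional expectations given $\vartheta_n$, and note that the density $\rho\otimes\rho$ is $\mathcal A\otimes\mathcal A$-measurable.

We also take the ultrapower of the probability space of $W$, and set $M^s(g)=\lim M_n^s(g_n)$. Since $\mathbb E|M_n^s(g_n)|\le\int|g_n|\,dP_n$, this depends only on $g$. If $B\subseteq A$, we always choose $B_n\subseteq A_n$, and similarly for functions supported on $A$.

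## 3 The threshold of a sequence of Gaussian fields

In this section we work in the setting of Section 2.1. We construct the threshold and study its dependence on the covariance.

### 3.1 Construction

The set function $B\mapsto\mathbb EM^t(B)$ is additive and dominated by $P$, so it has a density. Let $A_t$ be the set where this density is positive.

**Lemma 3.1.** *Let $0<s<t$, $1<p<t/s$ and $\eta>0$. There is $B\subseteq A_t$ such that $P(A_t\setminus B)\le2\eta$ and $\|M_n^s(B_n)\|_p$ is bounded.*

*Proof.* Write $A=A_t$, $q=p/(p-1)$ and $\rho^2=s/t$. For $F\ge0$, set $a_F(\omega)=\mathbb EF(W+\sqrt s\,h_n(\omega))$. We claim that there is $L<\infty$ such that, for all $n$ in a set of the ultrafilter,
$$P_n(A_n\cap\{a_F>L\})\le\eta\qquad\text{whenever }F\ge0,\ \|F\|_q\le1. \tag{3.1}$$

Suppose not. Then there are $L_n\to\infty$ and such functions $F_n$ for which $B_n=A_n\cap\{a_{F_n}>L_n\}$ has measure greater than $\eta$. Set $\Psi_n=T_\rho(F_n^q)$, so that $\mathbb E\Psi_n\le1$. For fixed $\omega$,
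$$\Psi_n(W+\sqrt t\,h_n(\omega))=T_\rho\phi(W),\qquad\text{where }\phi=F_n^q(\,\cdot+\sqrt s\,h_n(\omega)).$$
Since $\rho^2<1-1/q$, (G1) gives $u<0$, depending only on $\rho$ and $q$, such that
$$\|T_\rho\phi\|_u\ge\|\phi\|_{1/q}=a_{F_n}(\omega)^q.$$
Markov's inequality for $(T_\rho\phi)^u$ and (2.1) now give
$$\mathbb E\big[M_n^t(B_n);\,\Psi_n\le L_n^{q/2}\big]\le L_n^{-q|u|/2}\to0.$$
Also $\mathbb P(\Psi_n>L_n^{q/2})\to0$. Hence $M^t(B)=0$. This is impossible, because $B$ is a non-null subset of $A_t$. The claim follows.

For $n$ satisfying (3.1), consider the bilinear form
$$\mathbb E[M_n^s(g)F]=\int g\,a_F\,dP_n .$$
Let $F$ range over the bounded nonnegative functions with $\|F\|_q\le1$. Let $g$ range over the convex, weak-$*$ compact set defined by $0\le g\le\mathbf 1_{A_n}$ and $\int(\mathbf 1_{A_n}-g)\,dP_n\le\eta$. By (3.1), for each $F$ some $g$ makes the form at most $L$. By the minimax theorem, a single $g_n$ works for all $F$. Thus $\|M_n^s(g_n)\|_p\le L$, and we take $B_n=\{g_n\ge1/2\}$. ∎

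We call a set $B$, with a given representative $(B_n)$, *$s$-good* if there are $0<a<s<t$ and $p>1$ such that
$$\|M_n^t(B_n)\|_p\quad\text{and}\quad\|M_n^a(B_n)\|_4\quad\text{are bounded.} \tag{3.2}$$
By (2.1), $\|M_n^r(B_n)\|_p$ is non-decreasing in $r$. So subsets and finite unions of $s$-good sets are $s$-good.

**Proposition 3.2.** *There is a measurable function $s^*\colon\Omega\to[0,\infty]$ such that, for every $s>0$:*

*(i) $\{s^*>s\}$ is an increasing union of $s$-good sets;*

*(ii) $(M_n^s(G_n))$ is UI for $G=\{s^*>s\}$;*

*(iii) $M^s(\{s^*<s\})=0$.*

*If $(M_n^s(A_n))$ is UI, then $A\subseteq\{s^*\ge s\}$. In particular, (ii) and (iii) determine $s^*$.*

*Proof.* Let $t>s$. Two applications of Lemma 3.1 show that $A_t$ has $s$-good subsets of almost full measure. If $B$ is $s$-good, then $\mathbb EM^s(B')=P(B')$ for all $B'\subseteq B$. Therefore $A_t\subseteq A_s$.

Set $s^*(\omega)=\sup\{t\in\mathbb Q_{>0}:\omega\in A_t\}$, with $\sup\emptyset=0$. Then (i) holds. Statement (ii) follows from (i), because $\mathbb EM_n^s=P_n$. Statement (iii) follows from $A_s\subseteq\{s^*\ge s\}$. Finally, if $(M_n^s(A_n))$ is UI, then
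$$P(A\cap\{s^*<s\})=\mathbb EM^s(A\cap\{s^*<s\})=0.\qquad∎$$

We call $s^*$ the *threshold*, and write $s^*[K]$ to indicate the covariances. With $\Theta(s)=\mathbb EM^s(1)$, Proposition 3.2 gives
$$P(s^*>s)\le\Theta(s)\le P(s^*\ge s). \tag{3.3}$$
Hence $\Theta$ is non-increasing, and it is continuous at $s$ if and only if $P(s^*=s)=0$.

### 3.2 Dependence on the covariance

**Lemma 3.3.**

*(i) Suppose that $h_n=h_n'\circ\vartheta_n$, where $\vartheta_n$ maps $\Omega_n$ to another probability space $(\Omega'_n,P'_n)$, and that $P_n\circ\vartheta_n^{-1}$ has UI densities with respect to $P'_n$. Then $s^*[K]=s^*[K']\circ\vartheta$.*

*(ii) On a product of two probability spaces, the threshold of a sum of independent fields, one on each factor, is the minimum of the two thresholds.*

*(iii) For covariances $K,K'$ and $\lambda>0$, we have $s^*[K+K']\le s^*[K]$ and $s^*[\lambda K]=s^*[K]/\lambda$.*

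*(iv) If $\lambda_i\ge0$ and $\sum_{i\le r}\lambda_i=1$, then $s^*[\sum_i\lambda_iK^i]\ge\min_is^*[K^i]$.*

*Proof.* For (i) and (ii), we check that the proposed function has properties (ii) and (iii) of Proposition 3.2. In (i), truncate the density at a large constant. In (ii), the mass of a product set is a product of independent masses.

For (iii), the measure for $K$ is a conditional expectation of the measure for $K+K'$, and conditioning preserves UI. The scaling relation is clear.

For (iv), first fix a probability measure and bounded maps $h^1,\dots,h^r$. Let $Z$ be the total mass for the covariance $\sum_is_iK^i$, and let $D(s_1,\dots,s_r)=\mathbb E[Z\log Z]$. Up to a linear function, $-D$ is the mutual information of a Gaussian channel with signal-to-noise ratios $s_i$. So $D$ is convex by [19] and finite-dimensional approximation. Explicitly,
$$\partial_i\partial_jD=\tfrac12\mathbb E\big[Z\,\langle\bar K^i\bar K^j\rangle\big],$$
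which is a Gram matrix. Here $\langle\cdot\rangle$ averages two independent samples from the normalized random measure, and $\bar K^i$ is the kernel of $h^i-\langle h^i\rangle$.

Now let $B$ be non-null and $s$-good for every $K^i$. Apply the above to $P_n(\cdot\mid B_n)$. By (3.2), the entropies are bounded at the $r$ points $(0,\dots,s,\dots,0)$. By convexity, they are bounded at $(s\lambda_1,\dots,s\lambda_r)$. Bounded entropy implies UI, so $B\subseteq\{s^*[\sum_i\lambda_iK^i]\ge s\}$. Such sets $B$ exhaust $\{\min_i s^*[K^i]>s\}$. ∎

## 4 Convergence below the threshold

The aim of this section is the following theorem. Set $K=\lim K_n$.

**Theorem 4.1.** *Let $s>0$ and $G=\{s^*>s\}$. Then $K$ and*
$$C=\log\bar E\,[e^{sK}]$$
*are almost everywhere finite on $G^2$. The restriction of $M^s$ to $G$ is the chaos over $P|_G$ with kernel $C$.*

If $B$ is $s$-good and $a$ is as in (3.2), then
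$$\sum_{j\ge0}\frac{a^j}{j!}\Big\|\int_{B_n}h_n^{\otimes j}\,dP_n\Big\|^2=\iint_{B_n^2}e^{aK_n}\,dP_n\,dP_n=\mathbb E[M_n^a(B_n)^2] \tag{4.1}$$
is bounded. Every term on the left is nonnegative. Keeping only the even terms shows that $\iint_{B_n^2}\cosh(aK_n)$ is bounded too.

### 4.1 The limiting Gaussian family

Let $\mathcal H_k$ be the Hilbert space of bounded sequences $f=(f_n)$ of symmetric tensors of order $k$, with $\|f\|=\lim\|f_n\|$, modulo null sequences. The map $\xi(f)=\lim I_k(f_n)/\sqrt{k!}$ is an isometry into $L^2(\mathbb P)$.

Let $\mathcal P_k\subseteq\mathcal H_k$ be the orthogonal complement of all symmetrized products of elements of $\mathcal H_j$ and $\mathcal H_{k-j}$, where $0<j<k$. Set $\mathcal P=\bigoplus_{k\ge1}\mathcal P_k$. Let $\mathcal G$ be the completed $\sigma$-algebra generated by $\xi(f)$, $f\in\mathcal P$.

The first assertion of the next lemma is contained in [2]; we include the short proof.

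**Lemma 4.2.** *The family $(\xi(f))_{f\in\mathcal P}$ is an isonormal Gaussian process, and $\xi(f)$ is $\mathcal G$-measurable for every $f\in\mathcal H_k$. If $g$ is bounded and supported on an $s$-good set, then $M^r(g)$ is $\mathcal G$-measurable for every $r\le s$.*

*Proof.* Let $f\in\mathcal P_k$ and $0<j<k$. Regard $f_n$ as a bilinear form on tensors of orders $j$ and $k-j$. Testing against near-maximizers shows that its operator norm tends to $0$. Hence
$$\|f_n\otimes_jf_n\|\le\|f_n\|_{\rm op}\|f_n\|\to0, \tag{4.2}$$
and (G2) shows that the family is Gaussian.

We prove measurability by induction on $k$. Let $f$ be the symmetrized product of $f'\in\mathcal H_j$ and $f''\in\mathcal H_{k-j}$. The product formula expresses $\xi(f)$ as a linear combination of $\xi(f')\xi(f'')$ and terms of lower order. Such $f$, together with $\mathcal P_k$, span a dense subspace of $\mathcal H_k$.

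Finally, let $t$ be as in (3.2). Then $M_n^r(g_n)=T_\rho M_n^t(g_n)$ with $\rho^2=r/t<1$. Truncating $M_n^t(g_n)$ at a large level $L$ causes a small error in $L^1$. The image under $T_\rho$ of the truncated variable is within $L\rho^N$, in $L^2$, of its first $N$ Wiener chaos components. The limits of these components are $\mathcal G$-measurable. ∎

### 4.2 Tilting is a translation

For $f\in\mathcal P_k$, set
$$y_k(f)=\lim\frac{\langle f_n,h_n^{\otimes k}\rangle}{\sqrt{k!}}.$$
On an $s$-good set $B$ we have
$$\int_{B_n}\langle f_n,h_n^{\otimes k}\rangle^2dP_n\le\|f_n\|^2\,\Big\|\int_{B_n}h_n^{\otimes2k}dP_n\Big\|.$$
So $y_k\colon\mathcal P_k\to L^2(B)$ is bounded, by (4.1). For a finite sum $f=\sum_kf_k$ with $f_k\in\mathcal P_k$, define
$$Y^r(f)=\sum_kr^{k/2}y_k(f_k).$$

**Lemma 4.3.** *Let $B$ be $s$-good, with $t$ as in (3.2), and let $r\le t$.*

*(i) Identity (2.3) holds with $M=M^r$, $Y=Y^r$ and $Q=P$, for bounded $g$ supported on $B$ and finite sums $f^l$.*

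*(ii) $Y^r$ extends to a bounded operator $\mathcal P\to L^2(B)$, and $Y^r(Y^r)^*$ is Hilbert–Schmidt.*

*Proof.* (i) Let $f\in\mathcal P_k$, and apply (2.2) with $v=\sqrt r\,h_n(\omega)$. For $0<j<k$,
$$\int_{B_n}\|f_n\otimes_jh_n^{\otimes j}\|^2\,dP_n=\Big\langle f_n\otimes_{k-j}f_n,\int_{B_n}h_n^{\otimes2j}\,dP_n\Big\rangle\to0,$$
by (4.1) and (4.2). So only the terms $j=0$ and $j=k$ survive. After normalization they are $\xi(f)$ and $Y^r(f)$. Substitute this in (2.1), for bounded Lipschitz $\Phi$, and pass to the limit using UI. Both sides of (2.3) are integrals of $\Phi$ against finite measures, so these measures agree.

(ii) Let $f^1,\dots,f^N$ be orthonormal finite sums, and let $\alpha=(\alpha_{ij})$ be a symmetric matrix. Apply (i) with $g=\mathbf 1_B$ and $\Phi(x)=\sum_{i,j}\alpha_{ij}(x_ix_j-\delta_{ij})$. Hölder's inequality gives
$$\sum_{i,j}\alpha_{ij}\int_BY^r(f^i)Y^r(f^j)\,dP\le\|M^r(B)\|_p\,\|\Phi(\xi)\|_{p/(p-1)}\le c\,\|\alpha\|_{\rm HS},$$
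where $c$ does not depend on $N$ or on the $f^i$. So all these Gram matrices have Hilbert–Schmidt norm at most $c$, which proves (ii). ∎

### 4.3 Proofs of Theorems 4.1 and 1.6

*Proof of Theorem 4.1.* Exhaust $G$ by countably many $s$-good sets $B$. On each of them, the operators $y_k$ are compact by Lemma 4.3(ii). Hence there is a countable orthonormal family $f_i\in\mathcal P_{k_i}$ such that, on $G$, every $y_k$ vanishes on the orthogonal complement of the family. Set $\xi_i=\xi(f_i)$ and $Y_i^r=Y^r(f_i)$, and define $M^r_N$ by (1.3).

Let $r\le s$, and let $g$ be bounded and supported on $G$. Lemma 4.3(i) gives
$$M_N^r(g)=\mathbb E[M^r(g)\mid\xi_1,\dots,\xi_N].$$
It also shows that conditioning on further variables $\xi(f)$, with $f$ orthogonal to all $f_i$, changes nothing. By Lemma 4.2, $M_N^r(g)\to M^r(g)$ in $L^1$.

By Lemma 4.3(ii), the kernels $C_{r,N}=\sum_{i\le N}Y_i^r\otimes Y_i^r$ converge in $L^2(B^2)$. Their limit is
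$$C_r=\sum_{k\ge1}r^k\kappa_k,$$
where $\kappa_k$ is the kernel of $y_ky_k^*$. Thus $M^r$ is, on $G$, the chaos with kernel $C_r$.

It remains to identify $C_s$. Fix $B$, with $a$ and $t$ as in (3.2). As operators, $0\le t^k\kappa_k\le Y^t(Y^t)^*$, and so $\|\kappa_k\|_{L^2(B^2)}\le ct^{-k}$. Therefore, for almost every $(\omega,\omega')$, the series $\sum_kz^k\kappa_k$ converges for $|z|<t$.

First let $r\le a/2$. The kernel $C_{2r,N}-2C_{r,N}$ is positive semidefinite. By the Schur product theorem,
$$\iint_{B^2}e^{2C_{r,N}}\le\iint_{B^2}e^{C_{2r,N}}=\mathbb E[M_N^{2r}(B)^2]\le\mathbb E[M^{2r}(B)^2]<\infty .$$
Hence the functions $e^{C_{r,N}}$ are uniformly integrable on $B^2$. For bounded $g,g'$ supported on $B$, we obtain
$$\iint(g\otimes g')\,e^{C_r}\,dP\,dP=\mathbb E[M^r(g)M^r(g')]=\int(g\otimes g')\,e^{rK}\,dP^{(2)}.$$
The second equality is the limit of the corresponding identity at level $n$. The passage to the limit is justified by the $L^4$ bound in (3.2) and by (4.1). Thus $e^{C_r}=\bar Ee^{rK}$ for $r\le a/2$.

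By the bound on $\cosh(aK_n)$, the series $\sum_jz^j\bar E[K^j]/j!$ converges to $\bar Ee^{zK}$ for $|z|\le a$. Comparing at small rational $z>0$, we see that it is almost everywhere the Taylor series of $\exp(\sum_kz^k\kappa_k)$. It therefore converges absolutely at $z=s<t$. Its even part shows that $\bar E\cosh(sK)<\infty$. Dominated convergence then gives $\bar Ee^{sK}=e^{C_s}$. ∎

*Proof of Theorem 1.6.* By Lemma 2.1, we may pass to a subsequence along which every $M_n^s$ converges in law. Take the ultraproduct along this subsequence, and let $X=\lim\omega_n\in\Xi$. For bounded continuous $f$, the variables $M_n^s(f)$ converge jointly in law to $M^s(f\circ X)$.

By (3.3), $\Theta$ is non-increasing, and $P(s^*=s)=0$ at each of its continuity points. At such a point, Proposition 3.2(iii) gives $M^s(G^c)=0$. Now apply Theorem 4.1, and then Lemma 2.2 to the map $(X,Y_1^s,Y_2^s,\dots)$. ∎

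## 5 Identification of the limit for polymers

In this section we prove Theorem 1.5. Assumptions 1.1 and 1.2 are in force, and $s>0$ is fixed.

### 5.1 The Markov structure of the ultraproduct

Take $\Omega_n=D([0,\infty),S_n)$, with shift operators $\theta_t$. The limit path $X(\omega)=\lim\omega_n$ has law $P^\pi$. Since $X$ is continuous, the convergence is locally uniform. On $\Omega^2$ we write $X$ and $X'$ for the two limit paths.

For a finite union $J$ of compact intervals, let
$$K_{n,J}=\int_Jc_n(\omega_t,\omega'_t)\,dt .$$
Let $K_J$ be its limit and $s_J^*$ its threshold. For a compact interval $I$, let $\mathcal A_I\subseteq\mathcal A$ be generated by the null sets and the limits of functions of $\omega_n|_I$.

**Lemma 5.1.** *Let $I_1,\dots,I_r$ be pairwise disjoint compact intervals, possibly single points.*

*(i) For each $t$, the measures $P_n\circ\theta_t^{-1}$ have UI densities with respect to $P_n$. Their limit is a strictly positive function of $X_0$.*

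*(ii) The joint laws of $(\omega_n|_{I_j})_{j\le r}$ have UI densities with respect to the products of their marginals. Their limit is a function of the values of $X$ at the endpoints.*

*(iii) If $f_j$ is bounded and $\mathcal A_{I_j}$-measurable, then $E[\prod_jf_j\mid X]=\prod_jE[f_j\mid X|_{I_j}]$.*

*Proof.* Let $w_{n,t}$ be the density of the law of $X_n(t)$ with respect to $m_n$. By symmetry, it is a constant multiple of $x\mapsto E_n^x[w(X_n(t))]$. So it is positive and converges, along convergent sequences of points, to the positive density of $X_t$.

Write $I_j=[a_j,b_j]$, in increasing order. The densities in (i) and (ii) are, respectively,
$$\frac{w_{n,t}}{w_{n,0}}(\omega_0)\qquad\text{and}\qquad\prod_{j<r}\frac{p_n(a_{j+1}-b_j,\omega_{b_j},\omega_{a_{j+1}})}{w_{n,a_{j+1}}(\omega_{a_{j+1}})}.$$
Their limits are the corresponding densities for $X$, which have integral one. So they are UI, by (U1).

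For (iii), test against a product of functions of $X$ at finitely many times. Add the times outside $\bigcup_jI_j$ to the list as one-point intervals. Under the product of the marginals, the pieces are independent. The density in (ii) depends only on the limit paths of the pieces. Hence each $f_j$ may be replaced by $E[f_j\mid X|_{I_j}]$. ∎

The gaps between the intervals are essential here, because adjacent pieces share a microscopic position that $X$ does not record. The next two subsections close these gaps.

### 5.2 The surviving paths

For a non-degenerate compact interval $I$, set $G_I=\{s_I^*>s\}$. By Lemmas 3.3 and 5.1, we have $G_I\in\mathcal A_I$ and $G_{t+I}=\theta_t^{-1}G_I$. Moreover, $G_I$ decreases as $I$ increases.

**Proposition 5.2.** *The indicator of $G_{[a,b]}$ is continuous in probability in $(a,b)$. For $a<b<c$, we have $G_{[a,c]}=G_{[a,b]}\cap G_{[b,c]}$.*

*Proof.* We first treat overlapping intervals. Let $I=I'\cup I''$, where $I'\cap I''$ has length $\ell>0$. Fix $N\ge2$, and divide $I$ into consecutive intervals of length at most $\ell/N$. For $1\le j\le N$, let $J_j$ be the union of those whose index is not congruent to $j$ modulo $N$.

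The components of $J_j$ are disjoint and have length at most $\ell$. So each of them lies in $I'$ or in $I''$. Lemma 5.1(ii) and Lemma 3.3(i)–(iii) give $s^*_{J_j}\ge s^*_{I'}\wedge s^*_{I''}$. On the other hand,
$$\frac1N\sum_{j=1}^NK_{n,J_j}=\Big(1-\frac1N\Big)K_{n,I}.$$
By Lemma 3.3(iv), $s_I^*\ge(1-1/N)(s^*_{I'}\wedge s^*_{I''})$. Letting $N\to\infty$ and using monotonicity, we obtain
$$G_{I'\cup I''}=G_{I'}\cap G_{I''}. \tag{5.1}$$

Next we prove continuity. The monotone function $t\mapsto P(G_{[0,t]})$ is continuous outside a countable set. Given $a<b$, choose $u\in(a,b)$ such that $b-u$ is a continuity point, and choose $v\in(u,b)$. By (5.1), for $b'$ near $b$,
$$G_{[a,b']}=G_{[a,v]}\cap\theta_u^{-1}G_{[0,b'-u]}.$$
Lemma 5.1(i) now gives continuity in the right endpoint. The same argument with $t\mapsto P(G_{[1-t,1]})$, $0<t<1$, gives continuity in the left endpoint. Here we use that $P\circ\theta_u^{-1}$ is equivalent to $P$, so that intervals may be translated in either direction. Monotonicity gives joint continuity.

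Finally, apply (5.1) to $[a,b+\delta]$ and $[b,c]$, and let $\delta\downarrow0$. ∎

Set $N_t=P(G_{[0,t]}\mid X)$. By Lemma 5.1(iii), this is a function of $X|_{[0,t]}$. Apply that lemma to $[0,t-\delta]$ and $[t,t+u]$, and let $\delta\downarrow0$. With Lemma 5.1(i) and Proposition 5.2, we get
$$N_{t+u}=N_t\cdot N_u\circ\theta_t\quad\text{a.s.}$$
Proposition A.1 therefore provides a Borel set $U$ and an admissible measure $k$ such that
$$N_t=\mathbf 1_{\{X_r\in U\text{ for all }r\le t\}}\,e^{-A_t^k}. \tag{5.2}$$

### 5.3 The kernel

On $G_I^2$, define $C_I=\log\bar Ee^{sK_I}$. It is nonnegative, and it is finite by Theorem 4.1. By (U5) and Lemma 5.1(i), it is $\mathcal A_I\otimes\mathcal A_I$-measurable and satisfies $C_{t+I}=C_I\circ(\theta_t\times\theta_t)$.

**Lemma 5.3.** *On $G_I^2$, the variables $K_J$ and $C_J$ are continuous in probability in the endpoints of the interval $J\subseteq I$. Moreover, $C_{[a,c]}=C_{[a,b]}+C_{[b,c]}$ for $a<b<c$ in $I$.*

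*Proof.* We first show that $K_J\to0$ in probability on $G_I^2$ as $J$ shrinks to a point $t\in I$.

Suppose that $t$ is an interior point, and choose $\ell>0$ with $[t-\ell,t+\ell]\subseteq I$. On $G_{[0,\ell]}^2$, the process $u\mapsto K_{[0,u]}$ is finite and non-decreasing. So it is continuous in probability at some $u\in(0,\ell)$. Translating by $t-u$ proves the claim. If $t$ is an endpoint, translate $I$ away from $0$, enlarge it slightly, and use Proposition 5.2.

This proves the continuity of $K_J$. The continuity of $C_J$ follows by dominated convergence, since $\bar Ee^{sK_I}<\infty$.

Next let $J,J'$ be disjoint, and let $F,F'$ be bounded functions of $K_J,K_{J'}$. We claim that
$$\bar E[FF']=\bar E[F]\,\bar E[F']. \tag{5.3}$$
Represent $F-\bar EF$ by uniformly bounded functions $D_n$ of the two paths restricted to $J$. Consider the integral of $D_nF'_n\,a_n(\omega)b_n(\omega')$, where $|a_n|,|b_n|\le1$. We may replace $a_n$ and $b_n$ by their conditional expectations given the pieces on $J$ and $J'$.

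Use Lemma 5.1(ii) to rewrite this integral under the product of the marginals. Truncating the density at a large constant causes a small error. Once the two pieces on $J'$ are fixed, $D_n$ is integrated against a product of a bounded function of $\omega|_J$ and a bounded function of $\omega'|_J$. By (U4), this tends to $0$ uniformly in the fixed pieces. Hence $\bar E[(F-\bar EF)F']=0$, which is (5.3).

By monotone convergence, (5.3) applies to $e^{sK_{[a,b-\delta]}}$ and $e^{sK_{[b,c]}}$. Letting $\delta\downarrow0$ gives additivity. ∎

So far, $C_I$ could depend on microscopic features of the two paths. We now rule this out.

**Proposition 5.4.** *On $G_I^2$, the kernel $C_I$ is a function of $(X,X')$.*

*Proof.* Let $(I_j)$ be the partition of $I$ into $2^N$ intervals of equal length.

*Step 1: $\max_jC_{I_j}\to0$ in probability on $G_I^2$ as $N\to\infty$.*

Let $B$ be $s$-good for $K_I$. On $B^2$, set $\Gamma_j=\bar EK_{I_j}$ and $\Gamma=\bar EK_I=\sum_j\Gamma_j$. By (4.1), these are kernels of positive semidefinite Hilbert–Schmidt operators on $L^2(B)$.

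By Lemma 5.3 and dominated convergence, $\int_{B^2}K_J\,dP^{(2)}$ is continuous in the endpoints of $J$. It follows that $\max_j\langle\phi,\Gamma_j\phi\rangle\to0$ for bounded $\phi$. Since $0\le\Gamma_j\le\Gamma$ as operators, the same holds for all $\phi\in L^2(B)$.

Let $\mathsf Q$ be an orthogonal projection of finite rank. Then
$$\|\Gamma_j\|_{\rm op}\le2\operatorname{tr}(\mathsf Q\Gamma_j\mathsf Q)+2\|\mathsf Q^\perp\Gamma\mathsf Q^\perp\|_{\rm op}.$$
Since $\Gamma$ is compact, this gives $\max_j\|\Gamma_j\|_{\rm op}\to0$. The Hilbert–Schmidt inner product of two positive operators is nonnegative, so
$$\begin{aligned}\sum_j\|\Gamma_j\|_{\rm HS}^2&\le\sum_j\|\mathsf Q^\perp\Gamma_j\mathsf Q^\perp\|_{\rm HS}^2+2\sum_j\|\Gamma_j\mathsf Q\|_{\rm HS}^2\\&\le\|\mathsf Q^\perp\Gamma\mathsf Q^\perp\|_{\rm HS}^2+2\max_j\|\Gamma_j\|_{\rm op}\operatorname{tr}(\mathsf Q\Gamma\mathsf Q).\end{aligned}$$
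Let $N\to\infty$, and then enlarge $\mathsf Q$. We find that $\sum_j\|\Gamma_j\|_{\rm HS}^2\to0$. Hence $\max_j\Gamma_j(\omega,\omega')\to0$ in $L^2(B^2)$. Step 1 now follows from the bound
$$e^{C_{I_j}}-1\le se^{sL}\,\Gamma_j+\bar E\big[e^{sK_I};K_I>L\big],\qquad L>0.$$

*Step 2: conclusion.*

Under $P\otimes P$, condition on $(X,X')$ and on the event $G_I^2=\bigcap_jG_{I_j}^2$. Then the variables $C_{I_j}$ are independent. Indeed, Lemma 5.1(iii) extends to $\mathcal A_{I_j}\otimes\mathcal A_{I_j}$-measurable functions by a monotone class argument. Apply it to bounded continuous functions of the $C_{I_j}$, multiplied by $\mathbf 1_{G_{I_j}^2}$, for slightly shortened intervals. The gaps can then be closed by Proposition 5.2 and Lemma 5.3.

Let $(\tilde C_J)$ be a conditionally independent copy of the family $(C_J)$, indexed by the dyadic subintervals of $I$. The differences $d_j=C_{I_j}-\tilde C_{I_j}$ are conditionally independent and symmetric. So $C_I-\tilde C_I$ has the same law as $\sum_j\pm d_j$ with independent fair signs. By Step 1,
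$$\sum_jd_j^2\le(C_I+\tilde C_I)\max_j(C_{I_j}\vee\tilde C_{I_j})\to0$$
in probability. Therefore $C_I=\tilde C_I$ almost surely, which proves the proposition. ∎

### 5.4 Proof of Theorem 1.5

Part (i) is Lemma 2.1. For (ii), we take the ultraproduct along the given subsequence. The monotonicity of $\Theta$ follows from (3.3).

By Proposition 5.4, we can write $C_{[0,t]}=\gamma_t(X,X')$ on $G_{[0,t]}^2$. Set
$$\hat N_t=E\big[\mathbf 1_{G_{[0,t]}^2}e^{-C_{[0,t]}}\,\big|\,X,X'\big]=N_t(X)N_t(X')e^{-\gamma_t}.$$
By Lemma 5.3 and the argument leading to (5.2), $\hat N$ satisfies the hypotheses of Proposition A.1 for the diffusion $(X,X')$. The Dirichlet form of this diffusion is regular, with the tensor product of two cores as a core.

Let $\hat k$ be the resulting admissible measure, and set $\tilde k=k\otimes m+m\otimes k$. Then $A_t^{\tilde k}=A_t^k(X)+A_t^k(X')$. On the event $\{N_1(X)N_1(X')>0\}$ we have $\hat N_1>0$, and therefore
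$$\gamma_t=A_t^{\hat k}-A_t^{\tilde k},\qquad t\in(0,1]\cap\mathbb Q, \tag{5.4}$$
with both terms finite.

The right side of (5.4) is continuous in $t$. It is non-decreasing, because $C_J\ge0$. If $X_t\ne X'_t$ for all $t$ in a rational interval $J$, then $K_J=0$ by Assumption 1.2 and locally uniform convergence. Hence $C_J=0$. So the measure $d\gamma$ is carried by the collision times.

Let $\lambda=\hat k+\tilde k$ and $f=d\hat k/d\lambda-d\tilde k/d\lambda$. By (5.4), $d\gamma_t=f(X_t,X'_t)\,dA_t^\lambda$. This measure is nonnegative and carried by the collision times, so we may replace $f$ by $f^+\mathbf 1_{\rm diag}$. Define $\nu$ by
$$\nu^{\rm diag}=f^+\mathbf 1_{\rm diag}\,\lambda.$$
Then $C_{[0,1]}=\Pi^\nu(X,X')$ on $G_{[0,1]}^2$.

Now suppose that $\Theta$ is continuous at $s$. By (3.3) and Proposition 3.2(iii), $M^s$ gives no mass to the complement of $G_{[0,1]}$. By Theorem 4.1 and Lemma 2.2, its image under $X|_{[0,1]}$ is the chaos over $N_1\,dP^\pi$ with kernel $\Pi^\nu$. In view of (5.2), this is the continuum polymer with characteristics $(U,k,\nu)$. ∎

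## 6 Applications and examples

We first identify the limit under the hypotheses of [17]. We then show that each feature of Theorem 1.5 is needed. In this section, convergence is along the full sequence. To prove it, it suffices to obtain the same limit along every ultrafilter.

### 6.1 The uniform Kato condition

**Proposition 6.1.** *Suppose that Assumption 1.1 holds, that $S_n$ is discrete, and that $c_n$ is given by (1.2). Suppose that $\mu_n\to\mu$ vaguely and that, for every closed ball $D$,*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{x,x'\in S_n\cap D}\int_0^\delta\!\!\int_Dp_n(t,x,y)p_n(t,x',y)\,\mu_n(dy)\,dt=0. \tag{6.1}$$
*Then, for every $s>0$, $M_n^s$ converges in law to the continuum polymer with characteristics $(S,0,s\mu)$.*

*Proof.* Let $B_n$ be the set of paths that stay in $D$ up to time $1$. By (6.1), Khas'minskii's lemma and the Markov property, $\iint_{B_n^2}e^{sK_n}$ is bounded for every $s$. Since the paths are tight, $s^*=\infty$.

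By Fatou's lemma, the restrictions of $\mu^{\rm diag}$ to balls have bounded potentials, so $\mu^{\rm diag}$ is admissible. Under these hypotheses, [17, Section 7.2] shows that $(X_n,X_n',K_n)$ converges in law to $(X,X',\Pi^\mu(X,X'))$. Hence $K=\Pi^\mu(X,X')$, which is $\mathcal A\otimes\mathcal A$-measurable. So $\log\bar Ee^{sK}=s\Pi^\mu$. Apply Theorem 4.1 and Lemma 2.2. ∎

*Proof of Corollary 1.9.* After embedding the spaces in a common one, Assumption 1.1 holds by [9] and [17, Section 8]. The time change gives $c_n(x,y)=b_n\mathbf 1_{\{x=y\}}$. This is (1.2) with $\mu_n=m_n=b_n^{-1}\#$.

Let $\mathcal E_n$ be the rescaled resistance form, and let $r_n^\alpha$ be the resolvent density. For $y\in B(x,\varepsilon)$, we have $f(x)^2\le2f(y)^2+2\varepsilon\,\mathcal E_n(f,f)$. Averaging over $y$ gives
$$r_n^\alpha(x,x)=\sup_f\frac{f(x)^2}{\mathcal E_n(f,f)+\alpha\|f\|_2^2}\le2\varepsilon+\frac2{\alpha\,m_n(B(x,\varepsilon))}. \tag{6.2}$$
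Since $m$ has full support, the volumes $m_n(B(x,\varepsilon))$ are bounded below for each fixed $\varepsilon$. By the Chapman–Kolmogorov equation, the integral in (6.1) is at most
$$\int_0^\delta p_n(2t,x,x')\,dt\le e\,\sup_yr_n^{1/\delta}(y,y).$$
So (6.1) follows from (6.2). ∎

### 6.2 Renormalization, killing and exceptional temperatures

In the first two examples, the limit space is a single point.

**Example 6.2 (Renormalized weights).** Let $S_n$ consist of $n$ points in $[0,1/n]$. Let $X_n$ jump at rate $n$ to a uniformly chosen point, and let $c_n(x,y)=2n\mathbf 1_{\{x=y\}}$. The measure $\mu_n$ in (1.2) has mass $2$.

Two walks meet at rate $2$ and separate at rate $2(n-1)$. So $K$ is compound Poisson, with rate $2$ and standard exponential jumps. From any pair of starting points, the mean of $K_{n,[0,\delta]}$ is at most $1+2\delta$. Khas'minskii's lemma therefore gives $s^*\ge1$. For $s<1$, Theorem 4.1 and Proposition 5.4 show that $\nu_s$ has mass
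$$\log E^{(2)}[e^{sK}]=\frac{2s}{1-s},$$
rather than $2s$.

**Example 6.3 (Killing at a finite rate).** Let $S_n=\{0,1/n\}$. Let $X_n$ jump from $0$ to $1/n$ at rate $1$, and back at rate $n$. Let $c_n(1/n,1/n)=n^2$, and let $c_n$ vanish otherwise.

With probability tending to one, every visit to $1/n$ lasts at least $n^{-3/2}$. By Lévy's modulus of continuity, the weights of all such paths that make at least one visit tend to $0$ uniformly. Hence $M_n^s(1)\to e^{-1}$ for every $s>0$, and $k_s$ has mass $1$.

**Example 6.4 (An exceptional temperature).** Let $X_n=X$ be planar Brownian motion. Take white noise mollified at scale $\varepsilon_n$, with the critical coupling $(2\pi+o(1))/|\log\varepsilon_n|$ specified in [24]. Tsai [24] proves that the solution of the stochastic heat equation converges in law to the critical stochastic heat flow, which is not deterministic. This solution gives the endpoint marginal of $M_n^1$. Since planar Brownian motions do not collide, $M^1$ is not a continuum polymer. In particular, $\Theta$ jumps at $s=1$.

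### 6.3 Atoms become walls

Let $X_n$ be the nearest-neighbor walk on $n^{-1}\mathbb Z$ associated with the Euclidean resistance metric and a speed measure $m_n$. Suppose that $m_n\to\mathrm{Leb}$ vaguely. By [9] and [17, Section 8], Assumption 1.1 holds and $X$ is a Brownian motion. Let $c_n$ be given by (1.2), where $\mu_n\to\mu$ vaguely.

**Proposition 6.5.** *If $\mu(\{x\})>0$, then $s^*=0$ on the set of paths that hit $x$ before time $1$.*

*Proof.* Choose intervals $D_n$ shrinking to $x$ such that $\mu_n(D_n)\to\mu(\{x\})$. Let $\ell_n$ be the PCAF of $X_n$ associated with $\mu_n|_{D_n}$. By (6.2), the $\alpha$-potentials of these measures tend to $0$ uniformly as $\alpha\to\infty$. So [17, Theorem 1.3] shows that $(X_n,\ell_n)$ converges in law to $(X,\ell)$, where $\ell$ is a positive multiple of the local time at $x$.

We may take
$$h_n(\omega)(t,z)=\mathbf 1_{\{\omega_t=z\}}\frac{\sqrt{\mu_n(\{z\})}}{m_n(\{z\})}.$$
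Pairing this in $z$ with the vector $\mathbf 1_{D_n}(z)\sqrt{\mu_n(\{z\})}$, whose norm is bounded, gives $d\ell_n/dt$.

Let $B$ be $s$-good for some $s>0$. The term $j=2$ in (4.1) shows that the measures $\int_{B_n}d\ell_n\otimes d\ell_n\,dP_n$ have densities bounded in $L^2([0,1]^2)$. Hence $E[\mathbf 1_B\,d\ell\otimes d\ell]$ also has a density in $L^2$.

Let $\Delta_j$ be the increment of $\ell$ over $[(j-1)/N,j/N]$. The corresponding $N$ diagonal squares have total area $1/N$. So the Cauchy–Schwarz inequality gives
$$E\Big[\mathbf 1_B\sum_j\Delta_j^2\Big]=o(N^{-1/2}).$$
The expected number of nonzero increments is $O(\sqrt N)$. A second application of the Cauchy–Schwarz inequality gives
$$E[\mathbf 1_B\,\ell(1)]^2\le O(\sqrt N)\cdot o(N^{-1/2})\to0.$$
Thus almost no path in $B$ hits $x$. The result follows from Proposition 3.2(i). ∎

**Example 6.6.** Let $m_n$ be $n^{-1}$ times counting measure, and let $\mu_n=m_n+\delta_0$. On paths avoiding $0$, the field is that of Proposition 6.1. So, for every $s>0$, the limit is the continuum polymer with characteristics $(\mathbb R\setminus\{0\},0,s\,\mathrm{Leb})$.

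**Example 6.7 (Bouchaud trap model).** Let the traps be independent, with $\Pr(\tau>u)=u^{-\alpha}$ for $u\ge1$, where $1<\alpha<2$. This is the regime proposed for study in [17, Section 1.3]. The normalized speed measures converge to Lebesgue measure. The weighting measures $\mu_n=n^{-2/\alpha}\sum_z\tau_z^2\delta_{z/n}$ converge in law to a stable random measure, whose atoms are dense.

By Proposition 6.5 and the Skorohod representation theorem, $M_n^s(1)\to0$ in probability for every $s>0$. At this normalization the deep traps do not produce a singular noise in the limit: each of them absorbs the polymer.

## Appendix A. Representation of multiplicative functionals

The functionals in Section 5 are multiplicative only almost surely for each pair of times. We therefore prove the representation in the form in which it is used.

Let $Y$ be a conservative symmetric diffusion with a regular Dirichlet form, whose law is weakly continuous in the starting point. We start $Y$ from a probability measure equivalent to its symmetrizing measure.

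**Proposition A.1.** *Let $(N_t)_{t>0}$ be $[0,1]$-valued, adapted and continuous in probability. Suppose that $N_{t+u}=N_t\cdot N_u\circ\theta_t$ almost surely, for each $t,u>0$. Then there are a Borel set $U$ and an admissible measure $k$ such that, for each $t>0$,*
$$N_t=\mathbf 1_{\{Y_r\in U\text{ for all }r\le t\}}\,e^{-A_t^k}\quad\text{a.s.}$$

*Proof.* Choose a right-continuous non-increasing version of $N$, and set $N_0=N_{0+}$. Fix a bounded integrable function $f>0$, and let $R_1f$ be its $1$-resolvent. Define
$$v(x)=E^x\int_0^\infty e^{-t}N_tf(Y_t)\,dt,\qquad u=R_1f-v .$$

Since $N_{t+r}\le N_r\circ\theta_t$, the function $u$ is $1$-excessive in the $L^2$ sense. It is dominated by $R_1f$. By [11, Lemma 2.3.2 and Theorem 2.2.1], it is therefore the $1$-potential of a measure $\lambda$ of finite energy. By [11, Theorem 5.1.1], $E^x\int_0^\infty e^{-t}dA_t^\lambda$ is a quasi-continuous version of $u$. We use this version, and the corresponding version of $v$. Then $v(Y_t)$ is nonnegative and continuous in $t$, by [11, Theorem 4.2.2].

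By the Markov property, the following two processes are martingales:
$$\begin{aligned}Z_t&=e^{-t}v(Y_t)+\int_0^te^{-r}f(Y_r)\,dr-\int_0^te^{-r}dA_r^\lambda,\\ Z'_t&=e^{-t}N_tv(Y_t)+\int_0^te^{-r}N_rf(Y_r)\,dr.\end{aligned}$$
Integration by parts gives
$$dZ'_t-N_{t-}\,dZ_t=e^{-t}\big(v(Y_t)\,dN_t+N_t\,dA_t^\lambda\big).$$

Every martingale in the filtration of $Y$ is continuous. Indeed, this holds for the martingales closed by $\prod_ig_i(Y_{t_i})$ with bounded continuous $g_i$, and these variables span a dense subspace of $L^2$. A continuous local martingale of finite variation is constant. Hence
$$v(Y_t)\,dN_t=-N_t\,dA_t^\lambda. \tag{A.1}$$

Let $U=\{v>0\}$ and $\sigma=\inf\{t\ge0:v(Y_t)=0\}$. By Blumenthal's zero–one law, $N_0v(Y_0)=Z'_0=v(Y_0)$. So $N_0=1$ on $\{\sigma>0\}$. Solving (A.1), we get $N_t=\exp(-A_t^k)$ for $t<\sigma$, where $k=v^{-1}\mathbf 1_U\,\lambda$.

Optional stopping of $Z'$ at $\sigma$ gives
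$$E\int_\sigma^\infty e^{-r}N_rf(Y_r)\,dr=0.$$
Hence $N_t=0$ for $t\ge\sigma$, which completes the proof. ∎
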